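\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Counting Oriented Hamilton Paths and Cycles]{Counting Arbitrarily Oriented Hamilton Paths and Cycles in Tournaments and Dense Multiplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
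For an orientation $H$ of the path or the cycle on $n$ vertices, let $N(H,G)$ be the number of labeled copies of $H$ in an $n$-vertex tournament $G$. Its mean in a random tournament is $n!/2^{e(H)}$, and Szele's problem asks by how much this can be exceeded. The answer was recently found for the directed orientation. We treat the other orientations. For every $H$ and every regular $G$ we determine $N(H,G)$ up to a factor $1+o(1)$. Its ratio to the mean lies asymptotically between $\cos 1/\cosh 1$ and $\cosh 1/\cos 1$, and both constants are sharp. For a uniformly random $H$, the maximum of this ratio over all tournaments converges in distribution to a finite random variable, which equals $1$ with probability about $0.43$. Thus Szele's bound has the correct order for almost all orientations. The first result is a case of a determinantal formula for Hamilton cycles that follow a prescribed pattern of layers in a dense multiplex. The proofs encode the Hamiltonicity constraint by a random complex coloring of the vertices, for which we prove an invariance principle.
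\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a tournament with vertex set $[n]:=\{1,\ldots,n\}$, and let $H$ be an orientation of the path or the cycle on $n$ vertices. The number of labeled copies of $H$ in $G$ is
\begin{equation}\label{eq:N}
N(H,G)=\frac{1}{2^{e(H)}}\sum_{\bm v\in[n]_n}\ \prod_{i=1}^n\bigl(1+\epsilon_iK(v_i,v_{i+1})\bigr),
\end{equation}
where:
\begin{itemize}
\item $[n]_n$ is the set of orderings $\bm v=(v_1,\ldots,v_n)$ of $[n]$, indices are read modulo $n$, and $e(H)$ is the number of edges of $H$.
\item $\epsilon_i=1$ if $i\to i+1$ in $H$, and $\epsilon_i=-1$ if $i+1\to i$. For a path we set $\epsilon_n=0$.
\item $K$ is the \emph{kernel} of $G$: $K(v,w)=1$ if $v\to w$, $K(v,w)=-1$ if $w\to v$, and $K(v,v)=0$.
\end{itemize}
The mean of \eqref{eq:N} in a uniformly random tournament is
$$N_0(H):=n!/2^{e(H)}.$$
Following Yuster \cite{Yuster}, write $T(H)$ for the maximum of $N(H,G)$ over all tournaments and, for odd $n$, $R(H)$ for the maximum over regular tournaments. Averaging gives Szele's bound $T(H)\ge N_0(H)$.

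Sums such as \eqref{eq:N} occur in several classical problems.

\begin{example}[Szele's problem]
If $H$ is the directed path, $T(H)$ is the largest number of Hamilton paths in a tournament. Szele's bound \cite{Szele} for this case is usually regarded as the first use of the probabilistic method.
\end{example}

\begin{example}[Descent patterns]\label{ex:descent}
If $G$ is transitive and $H$ is a path, $N(H,G)$ counts the permutations with a prescribed set of descents. For the antidirected path, whose signs alternate, this number has order $(2/\pi)^nn!$. Hence $T(H)/N_0(H)$ can be exponentially large.
\end{example}

\begin{example}[Transversal Hamilton cycles]
A multiplex is a collection of graphs, called layers, on one vertex set. One may ask for a Hamilton cycle whose $i$-th edge lies in a prescribed layer. Bowtell, Morris, Pehova and Staden \cite{BMPS} showed that every pattern occurs if all layers have minimum degree at least $(\frac12+o(1))n$. An oriented cycle in a tournament is a pattern for two directed layers, the tournament and its reverse.
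\end{example}

The directed orientation has a long history. Alon \cite{Alon} showed that Szele's bound is off by at most a factor $O(n^{3/2})$, and Friedgut and Kahn \cite{FK} lowered the exponent. Adler, Alon and Ross \cite{AAR} improved the lower bound by a factor $e$. Wormald \cite{Wormald} improved it further and conjectured that the true factor is $2.855958\ldots$. This conjecture was recently proved by Divoux and Wang \cite{DW}. Cuckler \cite{Cuckler} had shown earlier that every regular tournament has $n!/(2+o(1))^n$ directed Hamilton cycles. For directed cycles of fixed length the extremal problem was solved asymptotically by Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV} and by Fang and Huang \cite{FH}.

For other orientations, existence is well understood: every large tournament contains every oriented Hamilton path and every non-directed Hamilton cycle \cite{Thomason} (see also \cite{HT}). The counting problem was taken up by Yuster \cite{Yuster}, who improved Szele's bound by a constant factor for a large class of spanning orientations. As far as we know, no upper bound on $T(H)$ or $R(H)$ within a constant factor was available for general oriented paths and cycles. One obstacle is that directed Hamilton paths and cycles can be counted through permanents (see \cite{Alon,IO}), and we know of no such reduction for a general orientation.

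In this paper we determine the order of $R(H)$ for every oriented path and cycle, and the asymptotic value of $T(H)$ for almost every one. Example \ref{ex:descent} shows that a bound of order $N_0(H)$ cannot hold for all $H$ and all $G$ at once. We first prove a determinantal formula for patterns in dense regular multiplexes (Theorem \ref{thm:main}), which gives $N(H,G)$ up to a factor $1+o(1)$ for all regular $G$ (Corollary \ref{cor:regular}). We then find the limiting distribution of $T(H)/N_0(H)$ for a random orientation (Theorem \ref{thm:random}). Section \ref{sec:examples} contains examples.

\subsection{Kernels and Multiplexes}

For $f,g:[n]\to\mathbb C$ let $\ip fg:=\frac1n\sum_vf(v)g(v)$, with no complex conjugation, and $\|f\|^2:=\ip{\bar f}{f}$. A \emph{kernel} is a function $A$ on $[n]^2$. It acts by $Af(v)=\frac1n\sum_wA(v,w)f(w)$, and products, traces, eigenvalues and determinants refer to this operator. Its operator norm, Hilbert--Schmidt norm and largest absolute entry satisfy $\|A\|\le\|A\|_2\le\|A\|_\infty$. The constant kernel $J\equiv1$ is the projection onto constants, and $D_z$ denotes multiplication by the function $z$. We use the same notation on $[0,1]$, and regard kernels on $[n]$ as step kernels there.

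\begin{definition}
Fix $d\ge1$, $\Lambda\ge1$ and $q\in(0,1)$. A sequence $\bm K=(K_1,\ldots,K_n)$ of real kernels on $[n]$ is \emph{admissible} if it takes at most $d$ distinct values, $\|K_i\|_\infty\le\Lambda$ and $\|K_i\|\le q$. It is \emph{regular} if $K_i1=K_i^\top1=0$ for all $i$. We set $W_i:=J+K_i$ and
$$Z(\bm K):=\frac1{n!}\sum_{\bm v\in[n]_n}\prod_{i=1}^nW_i(v_i,v_{i+1}).$$
\end{definition}

The kernel of a tournament satisfies $\|K\|\le2/\pi$ (Lemma \ref{lem:schatten}). So $K_i=\epsilon_iK$ is admissible with $(d,\Lambda,q)=(3,1,2/\pi)$, and then $Z(\bm K)=N(H,G)/N_0(H)$.

\subsection{Statement of the Results}

Write $K_{i,k}:=K_iK_{i+1}\cdots K_{i+k-1}$ and define
\begin{equation}\label{eq:M}
M:=\frac1n\sum_{i=1}^n\sum_{k\ge1}\bigl(K_{i,k}+K_{i,k}^\top\bigr).
\end{equation}

\begin{thm}\label{thm:main}
Fix $d,\Lambda,q$. As $n\to\infty$, uniformly over regular admissible sequences,
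$$Z(\bm K)=(1+o(1))\det(I+M)^{-1/2}.$$
The determinant lies between two positive constants depending only on $\Lambda$ and $q$.
\end{thm}

For an orientation $H$ put $\epsilon_{i,k}:=\epsilon_i\cdots\epsilon_{i+k-1}$ and
$$c_k(H):=\frac1n\sum_{i=1}^n\epsilon_{i,k},\qquad g_H(x):=1+2\sum_{k\ge1}c_{2k}(H)(-x)^k.$$

\begin{cor}\label{cor:regular}
Let $H$ be any orientation of the path or cycle on $n$ vertices. Let $G$ be a regular tournament on $[n]$ whose kernel has nonzero eigenvalues $\pm\ii\lambda_1,\pm\ii\lambda_2,\ldots$. Then, uniformly in $H$ and $G$,
\begin{equation}\label{eq:regular}
N(H,G)=(1+o(1))\,N_0(H)\prod_j\frac1{g_H(\lambda_j^2)}.
\end{equation}
In particular,
\begin{equation}\label{eq:bounds}
\frac{\cos1}{\cosh1}-o(1)\le\frac{N(H,G)}{N_0(H)}\le\frac{\cosh1}{\cos1}+o(1).
\end{equation}
\end{cor}

The constants in \eqref{eq:bounds} are $0.3501\ldots$ and $2.8559\ldots$, and both are attained (Example \ref{ex:carousel}). So Wormald's constant bounds $R(H)/N_0(H)$ asymptotically for every orientation.

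To state the result for arbitrary tournaments we need one more definition.

\begin{definition}
Let $\mathcal M$ be the cone of sequences $\mu=(\|K^{k-1}f\|^2)_{k\ge1}$, where $K:[0,1]^2\to[-1,1]$ is a skew-symmetric kernel with $K1=0$, and $f\in L^2[0,1]$ is real with mean zero. For a real sequence $\xi$ define
$$\Psi(\xi):=\sup_{\mu\in\mathcal M}\ \sum_{k\ge1}\Bigl(\xi_k\mu_k-\frac{\mu_k^2}2\Bigr).$$
\end{definition}

Since $\mu_k\le(4/\pi^2)^{k-1}\mu_1$, we have $0\le\Psi(\xi)\le\frac12\bigl(\sum_k(4/\pi^2)^{k-1}|\xi_k|\bigr)^2$.

\begin{thm}\label{thm:random}
Let $H_n$ be a uniformly random orientation of the path, or of the cycle, on $n$ vertices. Then
$$\frac{T(H_n)}{N_0(H_n)}\xrightarrow{D}e^{\Psi(\xi)},$$
where $\xi_1,\xi_2,\ldots$ are i.i.d.\ $N(0,1)$. The limit is almost surely finite, and $0.431<\PP(\Psi(\xi)=0)<0.434$.
\end{thm}

The proofs are given in Sections \ref{sec:main} and \ref{sec:random}. Their main idea comes from the work of Daros Andrade and Bhattacharya \cite{AB} on monochromatic subgraphs in randomly colored multiplexes. There a statistic is reduced to its quadratic part, the coloring variables are replaced by Gaussians through a comparison of moments, and the kernel is split into a structured part and a part of small cut norm. Our problem comes with no coloring, and the new step is to construct one. We color the vertices with complex numbers whose mixed moments vanish whenever a vertex is repeated. The number of copies then becomes an average of weighted homomorphism counts.

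\begin{remark}
Theorem \ref{thm:main} is an analogue of McCullagh's determinantal approximation for permanents \cite{McCullagh}, where M\"obius inversion is used as in Proposition \ref{ppn:invariance}. Extracting a multilinear coefficient by averaging over vertex weights is familiar from Glynn's formula \cite{Glynn}. Our weights are bounded and have mean exactly one, which keeps the averaged quantity of constant order. We do not determine $T(H)$ for every $H$. For $R(H)$, formula \eqref{eq:regular} reduces the exact constant to a spectral optimization, which we solve only in special cases (Example \ref{ex:markov}).
\end{remark}

\subsection{Asymptotic Notation}
The letters $c,C$ denote positive constants that may change from line to line. In the deterministic estimates of Sections \ref{sec:main} and \ref{sec:random}, they and the constants in $O(\cdot)$ depend only on $d,\Lambda,q$ and on any indicated parameter. In particular, they do not depend on the partition introduced below. We write $(m)_k=m(m-1)\cdots(m-k+1)$.

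\section{A Complex Coloring and an Invariance Principle}\label{sec:invariance}

The colors come from the zeros of the truncated exponential series, studied by Szeg\H o \cite{Szego}. We need only the following classical facts.

\begin{lem}\label{lem:roots}
Define $x_1,\ldots,x_m\in\mathbb C$ by $\prod_j(1+x_jt)=\sum_{k=0}^m(mt)^k/k!$. Then $|x_j|<4$, $\sum_jx_j=m$, and $\sum_jx_j^k=0$ for $2\le k\le m$.
\end{lem}

\begin{proof}
The logarithm of the polynomial is $mt+O(t^{m+1})$, which gives the power sums. For $|t|\le\frac14$ the polynomial differs from $e^{mt}$ by at most $4^{-m}e^m<e^{-m/4}\le|e^{mt}|$, so it has no zero there.
\end{proof}

Fix $r\ge2$ and a partition $[n]=V_1\cup\cdots\cup V_r$ whose sizes $n_a=|V_a|$ differ by at most one. A \emph{step function} is a function constant on each part. Let $P$ be the orthogonal projection onto step functions, and $P^\perp=I-P$. Independently for each $a$, assign the numbers of Lemma \ref{lem:roots} with $m=n_a$ to the vertices of $V_a$ by a uniformly random bijection. Let $X(v)$ be the color of $v$, and $\eta:=X-1$. Thus $|X|<4$ and $P\eta=0$.

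We use M\"obius inversion on set partitions $\mathcal B$ of $[t]$:
\begin{equation}\label{eq:mobius}
\mathbf 1\{v_1,\ldots,v_t\text{ distinct}\}=\sum_{\mathcal B}\mathfrak m(\mathcal B)\,\mathbf 1\{\bm v\text{ is constant on each block}\},
\end{equation}
where $\mathfrak m(\mathcal B)=\prod_{B\in\mathcal B}(-1)^{|B|-1}(|B|-1)!$.

\begin{lem}\label{lem:moments}
\begin{enumerate}
\item[(a)] Suppose that, for each $a$, exactly $k_a\le n_a$ entries of $\bm v\in[n]^k$ lie in $V_a$. Then
$$\E\prod_{j=1}^kX(v_j)=\kappa(\bm v)\,\mathbf 1\{v_1,\ldots,v_k\text{ distinct}\},\qquad\kappa(\bm v):=\prod_a\frac{n_a^{k_a}}{(n_a)_{k_a}}.$$
\item[(b)] If $f:[n]^k\to\mathbb C$ and $|f|\le1$, then $\E\bigl|n^{-k}\sum_{\bm v}f(\bm v)\prod_j\eta(v_j)\bigr|^2\le C_{r,k}\,n^{-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_1,\ldots,w_t$ be distinct vertices in a part of size $m$. By \eqref{eq:mobius}, for any functions $\phi_j$,
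\begin{equation}\label{eq:mixed}
\E\prod_{j=1}^t\phi_j(X(w_j))=\frac1{(m)_t}\sum_{\mathcal B}\mathfrak m(\mathcal B)\prod_{B\in\mathcal B}\ \sum_{l=1}^m\prod_{j\in B}\phi_j(x_l).
\end{equation}
For (a), take $\phi_j(x)=x^{m_j}$, where $m_j$ is the multiplicity of $w_j$. By Lemma \ref{lem:roots}, a term survives only if all blocks are singletons and all $m_j=1$. That term equals $m^t/(m)_t$. Now multiply over the parts.

For (b), expand the square. Consider a $2k$-tuple with $t$ distinct entries, $t_1$ of which occur once. Since $\sum_l(x_l-1)=0$, none of these $t_1$ entries forms a block by itself in a nonzero term of \eqref{eq:mixed}. Hence there are at most $t-t_1/2$ blocks in total, and the expectation is $O_{r,k}(n^{-t_1/2})$. There are $O_k(n^t)$ such tuples, and $t\le k+t_1/2$. This gives (b).
\end{proof}

The next lemma, an inequality of Hanson--Wright type, is proved in Appendix \ref{app:exp}. Its constants do not depend on $r$.

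\begin{lem}\label{lem:exp}
\begin{enumerate}
\item[(a)] With $c_*=2^{-10}$, we have $\E\exp(c_*n|\ip b\eta|^2)\le2$ whenever $\|b\|\le1$.
\item[(b)] For all $\lambda,\Lambda'>0$ there are $\beta,C>0$ such that every complex kernel $A$ with $\|A\|_\infty\le\Lambda'$ and $\|P^\perp AP^\perp\|\le\beta$ satisfies, for large $n$,
$$\E e^{\lambda n|\ip\eta{A\eta}|}+\E e^{\lambda n|\ip{\bar\eta}{A\eta}|}\le C.$$
\end{enumerate}
\end{lem}

Let $\gamma$ be a standard Gaussian vector for $\ip\cdot\cdot$, so the variables $\gamma(v)/\sqrt n$ are i.i.d.\ $N(0,1)$. We now show that $\sqrt n\,\eta$ behaves like the imaginary Gaussian $\ii P^\perp\gamma$. The counting of indices follows the invariance principle in \cite[Section 2]{AB}.

\begin{ppn}\label{ppn:invariance}
Fix $r,k,\Lambda'$. Let $Q(f)=\ip bf+\ip f{Af}$, where the function $b$ and the kernel $A$ are bounded by $\Lambda'$, $Pb=0$ and $PA=AP=0$. Then, uniformly in $b$ and $A$,
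$$\E\,Q(\sqrt n\,\eta)^k-\E\,Q(\ii\gamma)^k\to0.$$
\end{ppn}

\begin{proof}
We have $Q(\sqrt n\,\eta)=Q(\sqrt nX)$. Its $k$-th power is a sum of $2^k$ forms $n^{-m/2}\sum_{\bm v\in[n]^m}f(\bm v)\prod_jX(v_j)$. Here $f$ is bounded, and its sum in any one variable over any part is zero. By Lemma \ref{lem:moments}(a) and \eqref{eq:mobius}, such a form has expectation
$$n^{-m/2}\sum_{\mathcal B}\mathfrak m(\mathcal B)\sum_{\bm v\text{ constant on blocks}}f(\bm v)\kappa(\bm v).$$
The factor $\kappa(\bm v)=1+O_{r,k}(1/n)$ depends only on the parts containing the entries. Hence partitions with a singleton contribute zero. Any other partition with a block of size at least $3$ has at most $(m-1)/2$ blocks, and contributes $o(1)$. What remains are the pairings, for which $\mathfrak m(\mathcal B)=\ii^m$. By Wick's formula their sum is, up to $o(1)$, the corresponding term of $\E\,Q(\ii\gamma)^k$.
\end{proof}

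We next express $Z(\bm K)$ through the coloring. The homomorphism density with vertex weights $z$ is
$$\Phi(z):=\frac1{n^n}\sum_{\bm v\in[n]^n}\prod_{i=1}^nz(v_i)W_i(v_i,v_{i+1})=\tr(D_zW_1D_zW_2\cdots D_zW_n).$$
For $\theta\in[-\pi,\pi]^{r-1}$ set $\theta_r=0$, and let $u$ be the step function equal to $e^{\ii\theta_a}$ on $V_a$. Put
$$u_0:=\ip u1,\qquad\tau^2:=1-|u_0|^2=\|u-u_0\|^2.$$
Then, with $p:=n!\prod_a(n_a/n)^{n_a}/n_a!$,
\begin{equation}\label{eq:rep}
Z(\bm K)=\frac1{p\,(2\pi)^{r-1}}\int_{[-\pi,\pi]^{r-1}}e^{-\ii\sum_an_a\theta_a}\,\E\,\Phi(uX)\,\mathrm d\theta.
\end{equation}
Indeed, the integral selects the tuples with exactly $n_a$ entries in each $V_a$. By Lemma \ref{lem:moments}(a), the expectation then selects those with distinct entries, with weight $\prod_an_a^{n_a}/n_a!$.

Let $t=t(\theta)$ be the step function obtained from $\sqrt n\,\theta$ by subtracting its mean. Let $\Gamma:=(P-J)\gamma$, a standard Gaussian vector in the space of step functions of mean zero.

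\begin{lem}\label{lem:laplace}
Fix $r$ and $c_1>0$, and suppose $\E|\Phi(uX)|\le C_1e^{-c_1n\tau^2}$ for all $\theta$.
\begin{enumerate}
\item[(a)] We have $|Z(\bm K)|\le C_{r,c_1}C_1$.
\item[(b)] Suppose also that $C_1$ is fixed and that, for every $R$, $\E\,\Phi(uX/u_0)=\varphi_n(t)+o(1)$ uniformly on $\|t\|\le R$. Then
$$\lim_{R\to\infty}\limsup_{n\to\infty}\bigl|Z(\bm K)-\E[\varphi_n(\Gamma)\mathbf 1\{\|\Gamma\|\le R\}]\bigr|=0.$$
\end{enumerate}
\end{lem}

\begin{proof}
By Stirling's formula $p$ has order $n^{-(r-1)/2}$. Also $\tau^2=\sum_{a,b}\frac{n_an_b}{n^2}(1-\cos(\theta_a-\theta_b))\ge c_r|\theta|^2$. This proves (a), and shows that the region $\|t\|>R$ is negligible in \eqref{eq:rep} as $R\to\infty$. On $\|t\|\le R$ we have $\Phi(uX)=u_0^n\Phi(uX/u_0)$ and
$$e^{-\ii\sum_an_a\theta_a}u_0^n=\ip{e^{\ii t/\sqrt n}}1^n=e^{-\|t\|^2/2+o(1)}.$$
This proves (b) up to a normalizing factor that does not depend on $\bm K$. The case $K_i=0$, in which $Z=\Phi(uX/u_0)=1$, shows that this factor tends to $1$.
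\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the properties of $M$. Let $q_0:=(1-q)/(1+q)$.

\begin{lem}\label{lem:M}
If $S$ is an operator on a real Hilbert space with $\|S\|\le q$, then for every vector $F$,
\begin{equation}\label{eq:positive}
\|F\|^2+2\sum_{k\ge1}\ip F{S^kF}\ge q_0\|F\|^2.
\end{equation}
For admissible $\bm K$ we have $I+M\succeq q_0I$, $\|M\|_\infty\le C$, and $|\log\det(I+M)|\le C$.
\end{lem}

\begin{proof}
With $F'=(I-S)^{-1}F$, the left side of \eqref{eq:positive} equals
$$\|F'\|^2-\|SF'\|^2\ge q_0(\|F'\|+\|SF'\|)^2\ge q_0\|F\|^2.$$
Applying this to $(SF)_i=K_iF_{i+1}$ and $F=(f,\ldots,f)$ gives $I+M\succeq q_0I$. For $k\ge2$, the Cauchy--Schwarz inequality gives $\|K_{i,k}\|_\infty\le\Lambda^2q^{k-2}$, so $\|M\|_\infty\le C$. Finally, $\log\det(I+M)=\tr M+O(\|M\|_2^2)=O(1)$.
\end{proof}

The next three lemmas will be used again in Section \ref{sec:random}, so they allow $\bm K$ to be irregular. Put $\alpha:=\max_i\max\{\|K_i1\|,\|K_i^\top1\|\}$. Let $y:=u\eta$, which has mean zero. We measure the effect of the coloring by
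\begin{equation}\label{eq:delta}
\delta^2:=\sum_K\bigl(\|Ky\|^2+\|K^\top y\|^2+|\ip y{Ky}|\bigr)+\sum_{K,K'}\|KD_yK'\|_2^2,
\end{equation}
where $K,K'$ range over the distinct values in $\bm K$. A spectral form of the weak regularity lemma \cite{FrK} provides a suitable partition.

\begin{lem}\label{lem:partition}
For every $\lambda>0$ there is $r=r(\lambda,d,\Lambda)$ with the following property. For large $n$ and any admissible $\bm K$, the partition into $r$ parts can be chosen so that
$$\sup_\theta\E e^{\lambda n\delta^2}\le C_\lambda\quad\text{and}\quad\max_i\|K_iP^\perp\|\le1/\lambda.$$
\end{lem}

\begin{proof}
Each term of \eqref{eq:delta} is $|\ip y{Ay}|$ or $\ip{\bar y}{Ay}$, where $A$ is $K$, $K^\top K$, $KK^\top$, or the entrywise product of $K^\top K$ and $K'K'^\top$. These kernels are bounded by $\Lambda^4$, and there are at most $3d+d^2$ of them. Note that $D_u$ commutes with $P$. By Lemma \ref{lem:exp}(b) and H\"older's inequality, it therefore suffices to arrange $\|AP^\perp\|\le\beta$ for all of them, for a given $\beta>0$.

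Each $A$ has at most $4\Lambda^8/\beta^2$ singular values above $\beta/2$. The corresponding right singular functions $\psi$ are bounded by $2\Lambda^4/\beta$. Given $\beta'>0$, sort the vertices into boundedly many classes on which every such $\psi$ varies by at most $\beta'$. List the vertices class by class, and cut the list into $r$ nearly equal intervals. The number of intervals meeting two classes is at most the number of classes. Hence $\|P^\perp\psi\|\le2\beta'$ for large $r$. For small $\beta'$ this gives $\|AP^\perp\|\le\beta$.
\end{proof}

We now expand $\Phi$ when $s:=\alpha+\tau+\delta$ is small. Assume $s\le\frac12$ and write
$$z:=uX/u_0=1+\zeta,\qquad\zeta=\zeta_1+\zeta_2,\qquad\zeta_1:=u/u_0-1,\qquad\zeta_2:=y/u_0.$$
Then $z$ has mean one, $|z|\le5$, and $\|\zeta_1\|=\tau/|u_0|$. For $1\le k<n$, the \emph{arc} $(i,k)$ consists of the positions $i,\ldots,i+k$ of the cycle and the $k$ edges between them. Define
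$$K_{i,k}(z):=K_iD_zK_{i+1}D_z\cdots D_zK_{i+k-1},\qquad w_{i,k}:=\ip z{K_{i,k}(z)z}.$$
Let $S_1$ be the sum of $w_{i,k}$ over all arcs. Let $S_2$ be the sum of $w_{i,k}w_{j,l}$ over ordered pairs of arcs, possibly equal, that share a position.

\begin{lem}\label{lem:expansion}
Let $\bm K$ be admissible, and suppose that it is regular or that all $K_i$ are skew-symmetric. There are constants $s_0>0$ and $\rho\in(q,1)$ such that, if $s\le s_0$:
\begin{enumerate}
\item[(a)] $\|K_{i,k}(z)\|\le C\rho^k$ and $\|K_{i,k}(z)-K_{i,k}\|\le C\rho^k(\tau+\delta)$;
\item[(b)] $|w_{i,k}|\le C\rho^ks^2$, and consequently $S_2=O(ns^4)$;
\item[(c)] $\Phi(z)=\exp\bigl(S_1-\frac12S_2+O(ns^6)\bigr)+O(\rho^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The entries of $KD_{\zeta_1}K'$ are at most $\Lambda^2\|\zeta_1\|$. So \eqref{eq:delta} gives
\begin{equation}\label{eq:small}
\|K\zeta\|+\|K^\top\zeta\|+\|KD_\zeta K'\|\le C(\tau+\delta).
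\end{equation}
Every term on the right of the identity
\begin{equation}\label{eq:telescope}
K_{i,k}(z)-K_{i,k}=\sum_{j=1}^{k-1}K_{i,j}(z)D_\zeta K_{i+j,k-j}
\end{equation}
contains a factor $KD_\zeta K'$. Choose $L$ with $q^L\le\frac1{20}$. For small $s_0$ we get $\|K_{i,L}(z)\|\le\frac1{10}$, and hence $\|K_{i,L}(z)D_z\|\le\frac12$. Therefore $\|K_{i,k}(z)\|\le C2^{-k/L}$ for all $k$. Inserting this in \eqref{eq:telescope} proves (a) for any $\rho$ strictly between $\max\{q,2^{-1/L}\}$ and $1$.

For $k\ge2$, the two ends of $w_{i,k}$ are $K_i^\top z$ and $K_{i+k-1}z$. Both have norm at most $Cs$, so (b) follows from (a). For $k=1$, $w_{i,1}$ vanishes in the skew-symmetric case. In the regular case it equals $\ip\zeta{K_i\zeta}=O(\tau^2+\tau\delta+\delta^2)$.

For (c), expand $\prod_i(1+K_i(v_i,v_{i+1}))$ over sets of edges. The full set contributes $\tr(D_zK_1\cdots D_zK_n)=O(\rho^n)$, by (a) and the Hilbert--Schmidt bound for two of the factors. Any other set is a union of disjoint arcs, and $z$ has mean one. Hence the other sets contribute $\mathcal P(1)$, where
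$$\mathcal P(x):=\sum_{\mathcal F}\ \prod_{(i,k)\in\mathcal F}x\,w_{i,k}$$
and $\mathcal F$ runs over the families of arcs with no shared positions.

We use the Koteck\'y--Preiss theorem \cite{KP} (see also \cite[Theorem 5.4]{FV}). Suppose complex weights $w(I)$ and numbers $\phi(I)>0$ satisfy $\sum_{I'\text{ meeting }I}|w(I')|e^{\phi(I')}\le\phi(I)$ for all $I$. The theorem states that the cluster series for the logarithm of the partition function then converges absolutely, with absolute sum at most $\sum_I|w(I)|e^{\phi(I)}$.

Take $\phi(i,k)=\vartheta(k+1)$, where $\vartheta>0$ and $\rho e^\vartheta<1$. Each position lies in $k+1$ arcs of length $k$. So by (b) the hypothesis holds for $|x|\le c/s^2$. On this disc $\log\mathcal P(x)$ is analytic and bounded by $Cn$. Its Taylor series starts with $S_1x-\frac12S_2x^2$, and Cauchy's estimates give (c).
\end{proof}

Away from this regime we cut the cycle into blocks. For $L\ge2$ and $j\le m:=\lfloor(n-2)/L\rfloor$, let
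$$B_j(u):=W_{(j-1)L+1}D_uW_{(j-1)L+2}D_u\cdots D_uW_{jL}.$$

\begin{lem}\label{lem:blocks}
Let $\bm K$ be admissible.
\begin{enumerate}
\item[(a)] $|\Phi(uX)|\le C_L\prod_{j\le m}4\bigl(\|B_j(u)\|+C_L\delta\bigr)$.
\item[(b)] For each $\tau_0>0$ there are $\delta_0,c,C>0$ such that $|\Phi(uX)|\le Ce^{-cn}$ whenever $\tau\ge\tau_0$ and $\alpha,\delta\le\delta_0$.
\item[(c)] For each $\delta_0>0$, we have $|\Phi(uX)|\le\exp(-n+C_{\delta_0}n\delta^2)$ whenever $\delta\ge\delta_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $JD_yJ=0$, we have $\|W_iD_yW_{i+1}\|\le3\delta$. Telescoping gives $\|B_j(uX)-B_j(u)\|\le C_L\delta$. The factors $D_{uX}$ between blocks have norm at most $4$. Between $2$ and $L+1$ kernels are left over, and their Hilbert--Schmidt norms control the trace. This proves (a).

For (b), let $W_i^\circ:=J+(I-J)K_i(I-J)$. Then $\|W_i-W_i^\circ\|\le2\alpha$ and
\begin{equation}\label{eq:gap}
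\|W_i^\circ f\|^2\le\|f\|^2-(1-q^2)\|(I-J)f\|^2.
\end{equation}
Let $\|f\|=1$. If $\|(I-J)f\|<\tau/4$, then
$$\|(I-J)D_uW_{i+1}^\circ f\|\ge|\ip f1|\,\tau-\tau/4\ge\tau/2.$$
So in all cases \eqref{eq:gap}, applied to one of the two factors, gives $\|W_i^\circ D_uW_{i+1}^\circ\|^2\le1-(1-q^2)\tau^2/16$. Choosing $L$ large and then $\delta_0$ small makes each factor in (a) at most $\frac12$.

Part (c) follows from the trivial bound $|\Phi(uX)|\le(4+4\Lambda)^n$.
\end{proof}

From here to the end of the section, $\bm K$ is regular.

\begin{ppn}\label{ppn:bound}
For every $\theta$ and every coloring, $|\Phi(uX)|\le C\exp(-cn\tau^2+Cn\delta^2)$.
\end{ppn}

\begin{proof}
Suppose first that $s\le s_0$. By regularity, $w_{i,k}=\ip\zeta{K_{i,k}(z)\zeta}$. Replacing $\zeta$ by $\zeta_1$ at both ends changes this by $O(\rho^k(\tau\delta+\delta^2))$. Then replacing $K_{i,k}(z)$ by $K_{i,k}$ changes it by $O(\rho^k\tau^2(\tau+\delta))$. The terms with $k\ge n$ in \eqref{eq:M} are exponentially small, so
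$$S_1=\tfrac n2\ip{\zeta_1}{M\zeta_1}+O\bigl(1+n(\tau^3+\tau\delta+\delta^2)\bigr).$$
Since $|1+\zeta_1|$ is constant, $2\re\zeta_1=\|\zeta_1\|^2-|\zeta_1|^2$. Thus $|\re\zeta_1|$ has mean $O(\tau^2)$. By Lemma \ref{lem:M},
$$\re\ip{\zeta_1}{M\zeta_1}=\ip{\re\zeta_1}{M\re\zeta_1}-\ip{\im\zeta_1}{M\im\zeta_1}\le(1-q_0)\tau^2+C\tau^4.$$
As $|u_0|^n\le e^{-n\tau^2/2}$, Lemma \ref{lem:expansion} yields
$$|\Phi(uX)|\le C\exp\bigl(-\tfrac12q_0n\tau^2+Cn(\tau^3+\tau\delta+\delta^2)\bigr)+C\rho^n.$$
This proves the claim when $s\le s_1$, for a small constant $s_1\le s_0$.

Take $\delta_0\le s_1/2$ from Lemma \ref{lem:blocks}(b) with $\tau_0=s_1/2$. If $s>s_1$, then either $\delta\ge\delta_0$ and Lemma \ref{lem:blocks}(c) applies, or $\delta<\delta_0$ and $\tau\ge\tau_0$, and Lemma \ref{lem:blocks}(b) applies.
\end{proof}

We can now complete the proof of Theorem \ref{thm:main}. It suffices to treat an arbitrary sequence of regular admissible $\bm K$. Put $f:=\ii t+\sqrt n\,\eta$ and $Q:=\frac12\ip f{Mf}$. If $\delta_*$ is the value of $\delta$ at $\theta=0$, then
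\begin{equation}\label{eq:Q}
|\ip f{K_{i,k}f}|\le Cq^k(\|t\|^2+n\delta_*^2),\qquad|Q|\le C(\|t\|^2+n\delta_*^2).
\end{equation}
The constants here and in Proposition \ref{ppn:bound} do not depend on the partition. Choose the partition by Lemma \ref{lem:partition}, with $\lambda$ at least twice these constants and at least $16/(1-q)$. Then $\|P^\perp MP^\perp\|\le\frac18$, and the hypothesis of Lemma \ref{lem:laplace} holds. Fix $R$ and let $\|t\|\le R$. The following estimates are uniform in such $t$, with constants that may depend on $r$ and $R$.

\emph{Reduction to the quadratic part.} We have $\zeta=\zeta_1+(1+\zeta_1)\eta$, and $\zeta_1=\ii t/\sqrt n+O(1/n)$ pointwise. For fixed $k$, substitute $D_z=I+D_\zeta$ in $w_{i,k}=\ip\zeta{K_{i,k}(z)\zeta}$. This writes $w_{i,k}$ as a sum of multilinear forms in $\zeta$ with bounded kernels. By Lemma \ref{lem:moments}(b), a form of degree $j$ has $L^2$ norm $O_k(n^{-j/2})$. The same lemma bounds the error in replacing $\zeta$ by $f/\sqrt n$ in the form of degree two. Hence
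$$w_{i,k}=\tfrac1n\ip f{K_{i,k}f}+O_k(n^{-3/2})\quad\text{in }L^2,$$
uniformly in $i$. The variable $ns^2$ is tight. So Lemma \ref{lem:expansion}(b) and \eqref{eq:Q} control the sum over large $k$, and $S_1-Q\to0$ in probability. By Lemma \ref{lem:expansion}(c), $\Phi(z)-e^Q\to0$ in probability. Both terms are bounded in $L^2$, by Proposition \ref{ppn:bound} and \eqref{eq:Q}. Therefore $\E\,\Phi(z)=\E e^Q+o(1)$.

\emph{Replacement by Gaussians.} Let $Q':=-\frac12\ip{t+P^\perp\gamma}{M(t+P^\perp\gamma)}$. Since $\eta=P^\perp\eta$, Proposition \ref{ppn:invariance} applies with $b=\ii P^\perp Mt$ and $A=\frac12P^\perp MP^\perp$. It gives $\E Q^k-\E Q'^k\to0$ for every $k$. By \eqref{eq:Q}, $\E e^{2|Q|}$ is bounded. So is $\E e^{2|Q'|}$, because $P^\perp MP^\perp$ has norm at most $\frac18$, bounded trace and bounded Hilbert--Schmidt norm. Summing the exponential series, we obtain
$$\E\,\Phi(z)=\varphi_n(t)+o(1),\qquad\varphi_n(t):=\E e^{Q'}.$$

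\emph{The Gaussian integral.} The vectors $\Gamma$ and $P^\perp\gamma$ are independent, their sum is $(I-J)\gamma$, and $M1=0$. Hence
$$\E\,\varphi_n(\Gamma)=\E e^{-\frac12\ip\gamma{M\gamma}}=\det(I+M)^{-1/2}.$$
Under the law tilted by $e^{-\frac12\ip\gamma{M\gamma}}$, the $(r-1)$-dimensional vector $\Gamma$ is centered Gaussian with covariance at most $q_0^{-1}I$. So the contribution of $\|\Gamma\|>R$ tends to zero as $R\to\infty$, uniformly in $n$. Lemmas \ref{lem:laplace}(b) and \ref{lem:M} complete the proof. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor:regular}]
For $K_i=\epsilon_iK$ we have $M=2\sum_kc_{2k}(H)K^{2k}$. So $g_H(\lambda_j^2)$ is an eigenvalue of $I+M$ twice for each $j$, and the other eigenvalues equal $1$. This proves \eqref{eq:regular}. For $0\le x<1$,
$$\frac{1-x}{1+x}\le g_H(x)\le\frac{1+x}{1-x}.$$
The upper bound follows from $|c_k(H)|\le1$. The lower bound is \eqref{eq:positive} with $q=x$, $F=1$ and $(SF)_i=-x\epsilon_i\epsilon_{i+1}F_{i+2}$. The function $\log\frac{1+x}{1-x}$ has nonnegative Taylor coefficients. Hence Lemma \ref{lem:schatten} and the product formulas for $\cosh$ and $\cos$ give
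$$\prod_j\frac{1+\lambda_j^2}{1-\lambda_j^2}\le\prod_{j\ge1}\frac{1+\ell_j^2}{1-\ell_j^2}=\frac{\cosh1}{\cos1},\qquad\ell_j:=\frac2{\pi(2j-1)}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:random}}\label{sec:random}

Now let $K$ be the kernel of an arbitrary tournament $G$, and $K_i=\epsilon_iK$. Write $Z=N(H,G)/N_0(H)$ and $q=2/\pi$. The score function $\omega:=K1$ has mean zero, $|\omega|\le1$ and $\|\omega\|=\alpha$. Define
$$\mu_k(G):=\sqrt n\,\|K^{k-1}\omega\|^2,\qquad\xi_k(H):=(-1)^k\sqrt n\,c_{2k}(H),$$
$$F(H,G):=\sum_{k<n/2}\Bigl(\xi_k(H)\mu_k(G)-\frac{\mu_k(G)^2}2\Bigr).$$
We will show that $Z=e^{F}+o(1)$ for all $G$ at once, provided $H$ is pseudorandom in two senses.

First, with $\rho$ from Lemma \ref{lem:expansion}, let
$$Y(H):=1+\sqrt n\sum_{k<n}\rho^k|c_k(H)|+\frac1{\sqrt n}\sum_{k,l,j}\rho^{k+l}\Bigl|\sum_{i=1}^n\epsilon_{i,k}\epsilon_{i+j,l}\Bigr|.$$
The last sum is over the triples for which $(0,k)$ and $(j,l)$ are distinct arcs that share a position. Second, consider the $L-2$ inner signs $(\epsilon_{(j-1)L+2},\ldots,\epsilon_{jL-1})$ of each block $j\le m$. Call $H$ \emph{$L$-balanced} if no pattern occurs in more than a fraction $2\cdot2^{-(L-2)}$ of the blocks.

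Since $\mu_1=\sqrt n\,\alpha^2$ and $\mu_k\le q^{2k-2}\mu_1$, we have
\begin{equation}\label{eq:F}
F\le CY\mu_1-\mu_1^2/2\le CY^2-n\alpha^4/4.
\end{equation}

\begin{lem}\label{lem:near}
There is a constant $\alpha_0>0$ such that, for every $A$, we have $Z=e^F+o(1)$ uniformly over $H$ with $Y\le A$ and $G$ with $\alpha\le\alpha_0$.
\end{lem}

\begin{proof}
Put $\delta':=|\ip{\omega^2}y|/\alpha$, with $\delta'=0$ if $\alpha=0$, and $\sigma:=\tau+\delta+\delta'$. Since $\|\omega^2\|\le\alpha$, Lemma \ref{lem:exp}(a) gives $\E e^{c_*n\delta'^2}\le2$.

Suppose $s\le s_0$. Let $K^{[k]}:=KD_zK\cdots D_zK$, with $k$ factors $K$, and set $w_k:=\ip z{K^{[k]}z}$ and $m_k:=\ip1{K^k1}$. Then $w_{i,k}=\epsilon_{i,k}w_k$. We claim that
\begin{equation}\label{eq:wk}
|w_k-m_k|\le C\rho^ks\sigma.
\end{equation}
For $k=1$ both terms vanish. For $k\ge2$, replacing $z$ by $1$ at the two ends of $w_k$ costs $O(\rho^ks(\tau+\delta))$, by \eqref{eq:small}. Next,
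$$\ip1{(K^{[k]}-K^k)1}=\ip1{KD_\zeta K^{[k-1]}1}-\ip\omega{(K^{[k-1]}-K^{k-1})1}.$$
The second term is $O(\rho^k\alpha(\tau+\delta))$ by Lemma \ref{lem:expansion}(a). For $k\ge3$ the first term obeys the same bound, since it begins with $KD_\zeta K$ and ends with a separate factor $K1=\omega$. For $k=2$ it equals $-\ip{\omega^2}\zeta=O(\alpha(\tau+\delta'))$. This proves \eqref{eq:wk}.

We have $|m_k|\le C\rho^k\alpha^2$ and $n-k\le\sum_i\epsilon_{i,k}^2\le n$. So the definition of $Y$ gives
$$S_1=n\sum_{k<n}c_km_k+O(\sqrt nYs\sigma),\qquad S_2=n\sum_{k<n}m_k^2+O(n\alpha^2s\sigma+ns^2\sigma^2+\sqrt nYs^4).$$
By skew-symmetry $m_k=0$ for odd $k$, and $\sqrt n\,m_{2k}=(-1)^k\mu_k$. Thus the main terms of $S_1-\frac12S_2$ add up to $F$. Using $2ab\le a^2+b^2$ and $s^4\le8(\alpha^4+\sigma^2)$ on the errors, Lemma \ref{lem:expansion}(c) becomes
\begin{equation}\label{eq:PhiF}
\Phi(z)=\exp\Bigl(F+O\bigl(s(Y^2+n\alpha^4+n\sigma^2)\bigr)\Bigr)+O(\rho^n).
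\end{equation}
Combine this with \eqref{eq:F} and $|u_0|^n\le e^{-n\tau^2/2}$. For $s$ below a small constant $s_1$ we get
\begin{equation}\label{eq:dom}
|\Phi(uX)|\le C\exp\bigl(CY^2-cn\alpha^4-cn\tau^2+Cn\delta^2+\tfrac14c_*n\delta'^2\bigr).
\end{equation}
Take $\delta_0\le s_1/3$ from Lemma \ref{lem:blocks}(b) with $\tau_0=s_1/3$, and let $\alpha_0:=\delta_0$. By Lemma \ref{lem:blocks}(b) and (c), after adjusting the constants, \eqref{eq:dom} holds for all $\theta$ and all colorings whenever $\alpha\le\alpha_0$.

Choose the partition by Lemma \ref{lem:partition} with $\lambda=4C$. Lemma \ref{lem:laplace}(a) gives $Z\le C_Ae^{-cn\alpha^4}$, and by \eqref{eq:F} the same bound holds for $e^F$. So we may assume that $n\alpha^4$ is bounded. For bounded $\|t\|$, we then have $s\to0$ in probability, and $n\sigma^2$ is tight. By \eqref{eq:PhiF}, $\Phi(z)-e^F\to0$ in probability. By \eqref{eq:dom}, $\Phi(z)$ is bounded in $L^2$. Lemma \ref{lem:laplace}(b), with $\varphi_n=e^F$, finishes the proof.
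\end{proof}

\begin{lem}\label{lem:far}
There is a constant $L$ such that $Z=o(1)$ uniformly over $L$-balanced $H$ and $G$ with $\alpha\ge\alpha_0$.
\end{lem}

\begin{proof}
Let $l=L-2$. For $\bm e\in\{\pm1\}^l$ put $h(\bm e):=\ip1{(J+e_1K)\cdots(J+e_lK)1}$. This is the density, with respect to the uniform law $\PP$, of the following law $\mathbb Q$: choose $v_1,\ldots,v_{l+1}$ independently and uniformly, and then choose independent signs $e_i$ with means $K(v_i,v_{i+1})$.

The statistic $U=\sum_{i<l}e_ie_{i+1}$ has mean $0$ and variance $l-1$ under $\PP$. Under $\mathbb Q$ it has mean $-(l-1)\alpha^2$. Its variance there is at most $5(l-1)$, because summands at distance at least $3$ are independent. Let $\mathcal E=\{U\le-(l-1)\alpha^2/2\}$. The Cauchy--Schwarz and Chebyshev inequalities give
$$\E_{\PP}\sqrt h\le\sqrt{\PP(\mathcal E)}+\sqrt{\mathbb Q(\mathcal E^c)}\le\frac7{\alpha_0^2\sqrt{l-1}}.$$
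Fix $L$ so that this is at most $\frac1{32}$.

Let $\bm e_j$ be the inner pattern of the $j$-th block. Since $0\le W_i\le2$ and $|u|=1$, we have $\|B_j(u)\|\le\|B_j(u)\|_\infty\le4h(\bm e_j)$. As $H$ is balanced, the average of $\sqrt{h(\bm e_j)}$ over $j$ is at most $\frac1{16}$. Suppose $\delta\le1/(64C_L)$. Then the average of $(16h(\bm e_j)+4C_L\delta)^{1/2}$ is at most $\frac12$. Lemma \ref{lem:blocks}(a) and the AM--GM inequality give $|\Phi(uX)|\le C_L4^{-m}$.

Together with Lemma \ref{lem:blocks}(c), this shows that $|\Phi(uX)|\le C\exp(-cn+Cn\delta^2)$ always. Choose the partition by Lemma \ref{lem:partition} with $\lambda=C$. Then \eqref{eq:rep} gives $Z=O(n^{(r-1)/2}e^{-cn})$.
\end{proof}

It remains to maximize $F$.

\begin{lem}\label{lem:sup}
Suppose $Y(H_n)$ is bounded and $\xi_k(H_n)\to\xi_k$ for every $k$. Then $\max_GF(H_n,G)\to\Psi(\xi)$.
\end{lem}

\begin{proof}
By \eqref{eq:F} and its analogue for $\Psi$, we may restrict attention to bounded $\mu_1$. The sums $\sum_{k<n/2}\rho^{2k}|\xi_k(H_n)|$ are bounded, $\mu_k\le q^{2k-2}\mu_1$, and $q<\rho$. So the series defining $F$ and $\Psi$ converge uniformly, and it suffices to approximate $\mu$ coordinatewise in both directions.

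Let $G$ have bounded $\mu_1$, so that $\alpha\to0$. The set $U=\{|\omega|\le\sqrt\alpha\}$ has measure $|U|\ge1-\alpha$. Let $K'=K\mathbf 1_{U\times U}$ and $\omega'=K'1$, so that $|\omega'|\le\sqrt\alpha+\alpha$. Define
$$K''(v,w):=\Bigl(K'(v,w)-\frac{\omega'(v)-\omega'(w)}{|U|}\Bigr)\mathbf 1_{U\times U}(v,w).$$
This kernel is skew-symmetric, $K''1=0$, $\|K''\|_\infty\le1+O(\sqrt\alpha)$, and $\|K-K''\|_2=O(\sqrt\alpha)$. Divide it by $\max\{1,\|K''\|_\infty\}$ and take $f=n^{1/4}\omega$. The resulting element of $\mathcal M$ is within $o(1)$ of $\mu(G)$ in each coordinate.

Conversely, let $\mu\in\mathcal M$ come from $(K,f)$. By approximation, assume that $\|K\|_\infty<1$ and that $f$ is bounded. Let $K^{(n)}$ and $f^{(n)}$ be their averages over the grid of mesh $1/n$. Choose a random tournament whose kernel $S$ has independent entries above the diagonal, with
$$\E S(v,w)=K^{(n)}(v,w)+n^{-1/4}\bigl(f^{(n)}(v)-f^{(n)}(w)\bigr).$$
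Then $\E\|S1-n^{-1/4}f^{(n)}\|^2\le1/n$ and $\E\|S-\E S\|^4\le\E\tr(S-\E S)^4=O(1/n)$. Hence some sequence of tournaments has $\|S-K\|\to0$ and $\|n^{1/4}S1-f\|\to0$. For it, $\mu_k(G)\to\mu_k$ for every $k$.
\end{proof}

By \eqref{eq:F} and Lemmas \ref{lem:near}--\ref{lem:sup}, every sequence of $L$-balanced orientations satisfying the hypotheses of Lemma \ref{lem:sup} has
\begin{equation}\label{eq:det}
T(H_n)/N_0(H_n)\to e^{\Psi(\xi)}.
\end{equation}

Now let $H_n$ be uniformly random. By the law of large numbers it is $L$-balanced with probability tending to one. For $k<n$ the nonzero products $\epsilon_{i,k}$ are orthonormal, so $\E[nc_k^2]\le1$. In the last sum in $Y$, each nonzero product $\epsilon_{i,k}\epsilon_{i+j,l}$ is a nonconstant monomial in the signs, and a given monomial arises for at most $k+l$ values of $i$. The inner sum therefore has second moment at most $n(k+l)$. There are at most $k+l+1$ choices of $j$, so $\E Y\le C$.

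The central limit theorem for finitely dependent sequences shows that $\xi(H_n)$ converges, in finite-dimensional distributions, to an i.i.d.\ standard Gaussian sequence. Thus every subsequence has a further subsequence along which $\xi(H_n)$, $Y(H_n)$ and the indicator of being balanced converge jointly in law. Skorokhod's representation theorem and \eqref{eq:det} give the convergence in Theorem \ref{thm:random}.

Finally we estimate the atom. Put $x_0=4/\pi^2$ and $p_\xi(x)=\sum_k\xi_kx^{k-1}$. By the spectral theorem, every $\mu\in\mathcal M$ is the moment sequence of a positive measure on $[0,x_0]$. Every point mass occurs: take a multiple of the carousel kernel
\begin{equation}\label{eq:carousel}
K_{\circ}(v,w):=\operatorname{sign}\sin(2\pi(w-v))
\end{equation}
and $f(v)=\sqrt2\cos2\pi v$. Since $\mathcal M$ is a cone, $\Psi(\xi)=0$ if and only if $p_\xi\le0$ on $[0,x_0]$. The real zeros of $p_\xi$ have intensity $1/(\pi(1-x^2))$ on $(-1,1)$ \cite{EK}. Also, $p_\xi(0)$ and $p_\xi(x_0)$ have correlation $\sqrt{1-x_0^2}$. Using the symmetry $\xi\mapsto-\xi$, these two facts give
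$$0.431<\frac12-\frac{\operatorname{artanh}x_0}{2\pi}\le\PP(\Psi(\xi)=0)\le\frac12-\frac{\arcsin x_0}{2\pi}<0.434.$$
This completes the proof of Theorem \ref{thm:random}. \hfill$\Box$

\section{Examples}\label{sec:examples}

We first show that \eqref{eq:bounds} is sharp.

\begin{example}\label{ex:carousel}
For odd $n$, the carousel tournament has the edges $v\to v+1,\ldots,v+\frac{n-1}2$ modulo $n$. Its kernel converges in Hilbert--Schmidt norm to \eqref{eq:carousel}, whose nonzero eigenvalues are $\pm\ii\ell_j$. For the directed path $c_{2k}\to1$, so $g_H(x)\to\frac{1-x}{1+x}$. Then \eqref{eq:regular} gives the ratio $\cosh1/\cos1$, in agreement with \cite{Wormald,DW}. For the antidirected path $c_{2k}\to(-1)^k$, so $g_H(x)\to\frac{1+x}{1-x}$ and the ratio tends to $\cos1/\cosh1$. Hence the carousel asymptotically minimizes the number of antidirected Hamilton paths among regular tournaments.
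\end{example}

The next example determines $R(H)$ along a family that interpolates between these two paths.

\begin{example}\label{ex:markov}
Let $H_n$ be a path that changes direction at each inner vertex independently with probability $(1-b)/2$, where $b\in[-1,1]$. Then $c_{2k}\to b^k$ in probability. So, uniformly over regular tournaments,
$$\frac{N(H_n,G)}{N_0(H_n)}=\prod_j\frac{1+b\lambda_j^2}{1-b\lambda_j^2}+o_P(1)=\exp\Bigl(b+2\sum_{k=3,5,\ldots}\frac{b^k}k\sum_j\lambda_j^{2k}\Bigr)+o_P(1),$$
where we used $2\sum_j\lambda_j^2=1-1/n$. For $b\ge0$, Lemma \ref{lem:schatten} shows that the carousel is asymptotically optimal. For $b\le0$, any regular tournament with $\|K\|\to0$ is, for instance a random circulant one. Therefore, in probability along odd $n$,
$$\frac{R(H_n)}{N_0(H_n)}\to\begin{cases}\cosh\sqrt b\,/\cos\sqrt b&\text{if }b\ge0,\\ e^b&\text{if }b\le0.\end{cases}$$
\end{example}

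Our last example counts the cycles of \cite{BMPS} when there are boundedly many layers, all regular.

\begin{example}
Fix $d$ and $\beta>0$. Let $G^{(1)},\ldots,G^{(d)}$ be regular graphs or digraphs on $[n]$, with adjacency kernels $A^{(a)}$ and degrees $p_an\ge(\frac12+\beta)n$. Put $K^{(a)}=A^{(a)}/p_a-J$. The kernel $J-A^{(a)}$ is nonnegative and has row and column means $1-p_a$. Hence $\|K^{(a)}\|\le(1-p_a)/p_a\le(1-2\beta)/(1+2\beta)$. Let $\chi\in[d]^n$ be any pattern, and define $M$ by \eqref{eq:M} with $K_i=K^{(\chi_i)}$. By Theorem \ref{thm:main}, the number of labeled Hamilton cycles whose $i$-th edge lies in $G^{(\chi_i)}$ is
$$(1+o(1))\,n!\,\det(I+M)^{-1/2}\prod_{i=1}^np_{\chi_i}.$$
\end{example}

\appendix

\section{Exponential Moments of the Coloring}\label{app:exp}

Here we prove Lemma \ref{lem:exp}. In this section $|\cdot|$, $|\cdot|_{\mathrm{op}}$ and $|\cdot|_F$ denote the unnormalized Euclidean, operator and Frobenius norms.

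Reveal the colors of the vertices $1,\ldots,n$ in order. Let $\Delta_j$ be $X(j)$ minus its conditional mean given the earlier colors, so $|\Delta_j|\le8$. If $l\ge1$ vertices come after $j$ in its part, let $\psi_j$ equal $1$ at $j$, $-1/l$ at those vertices, and $0$ elsewhere. If $l=0$, let $\psi_j=0$. The sum of the colors in each part is fixed, so the Doob martingale of $\eta$ gives
$$\eta=\sum_j\Delta_j\psi_j.$$
The vectors $\psi_j$ are orthogonal, $P\psi_j=0$, $|\psi_j|^2\le2$, and $\sum_v|\psi_j(v)|\le2$.

By Hoeffding's lemma, for predictable complex numbers $b_j$,
\begin{equation}\label{eq:hoeffding}
\E\exp\Bigl(\re\sum_jb_j\Delta_j-32\sum_j|b_j|^2\Bigr)\le1.
\end{equation}
Let $L$ be a deterministic matrix, and let $g$ be a complex vector whose real and imaginary parts are independent standard Gaussian vectors. Then $e^{|L\Delta|^2}=\E_ge^{\sqrt2\re(g^\top L\Delta)}$. So \eqref{eq:hoeffding} gives
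\begin{equation}\label{eq:linearize}
\E e^{|L\Delta|^2}\le\E_ge^{64|L^\top g|^2}=\det(I-128L^*L)^{-1}\le e^{256|L|_F^2}\qquad\text{if }|L|_{\mathrm{op}}\le\tfrac1{16}.
\end{equation}
For part (a), $\sqrt n\ip b\eta$ is a linear form in $\Delta$ with coefficient vector of length at most $\sqrt2$. Apply \eqref{eq:linearize} to this vector divided by $32$.

For part (b), write $n\ip\eta{A\eta}=\sum_{i,j}B_{ij}\Delta_i\Delta_j$, where $B_{ij}=\frac1n\sum_{v,w}\psi_i(v)A(v,w)\psi_j(w)$. Then $|B_{ij}|\le4\Lambda'/n$ and $|B|_{\mathrm{op}}\le2\beta$. The diagonal terms sum to at most $256\Lambda'$ in absolute value. The rest is a sum of two expressions $U=\sum_j\Delta_j(L\Delta)_j$, where $L$ is the strictly lower triangular part of $B$ or of $B^\top$. By H\"older's inequality and $|U|\le|\re U|+|\im U|$, it suffices to bound $\E e^{\re(xU)}$ for complex $x$ with $|x|\le4\lambda$. By \eqref{eq:hoeffding} with $b_j=2x(L\Delta)_j$ and the Cauchy--Schwarz inequality,
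$$\E e^{\re(xU)}\le\bigl(\E e^{128|x|^2|L\Delta|^2}\bigr)^{1/2}.$$
We have $|L|_F\le4\Lambda'$. Cut the indices into $k\le n$ nearly equal intervals. Then $L$ is a sum of at most $k$ rectangular submatrices of $B$ or $B^\top$ and a block diagonal matrix. Hence $|L|_{\mathrm{op}}\le2k\beta+8\Lambda'/k$. Choose $k$ large and then $\beta$ small, and apply \eqref{eq:linearize} to $\sqrt{128}\,xL$. The same proof works for $\ip{\bar\eta}{A\eta}$, since \eqref{eq:hoeffding} and \eqref{eq:linearize} also hold for $\bar\Delta$. \hfill$\Box$

\section{Spectra of Skew-Symmetric Kernels}

The following inequality is closely related to the extremal results in \cite{GKLV,FH,DW}, and we do not claim it as new. We include a short proof by rearrangement. Recall that $\ell_j=2/(\pi(2j-1))$.

\begin{lem}\label{lem:schatten}
Let $K:[0,1]^2\to[-1,1]$ be skew-symmetric, with nonzero eigenvalues $\pm\ii\lambda_j$. Then $\sum_j\lambda_j^{2k}\le\sum_j\ell_j^{2k}$ for every integer $k\ge1$. In particular, $\|K\|\le2/\pi$.
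\end{lem}

\begin{proof}
Let $f^*$ be the decreasing rearrangement of $|f|$. For a nonnegative nonincreasing $h$, write $f\prec h$ if $\int_0^bf^*\le\int_0^bh$ for all $b$. Define $(\mathcal Lh)(b)=\int_0^{1-b}h$. We claim that, for real $f$, $f\prec h$ implies $Kf\prec\mathcal Lh$.

Let $f,g$ take values in $\{0,\pm1\}$ and have supports of measures $a,b$. The sets $E_\pm=\{fg=\pm1\}$ have total measure at least $(a+b-1)_+$. On $E_+^2$ and on $E_-^2$ the function $g(v)f(w)$ is symmetric, so these squares contribute nothing to $\ip g{Kf}$. Hence
$$\ip g{Kf}\le ab-\tfrac12(a+b-1)_+^2=\int_0^a\min\{b,1-x\}\,\mathrm dx.$$
For a general $f\prec h$, integrate over the level sets of $|f|$. Since $\min\{b,1-x\}$ is nonnegative and nonincreasing in $x$,
$$\ip g{Kf}\le\int_0^1f^*(x)\min\{b,1-x\}\,\mathrm dx\le\int_0^1h(x)\min\{b,1-x\}\,\mathrm dx=\int_0^b\mathcal Lh.$$
Taking the supremum over $g$ proves the claim.

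As $K(\cdot,w)\prec1$, induction gives $K^{k-1}K(\cdot,w)\prec\mathcal L^{k-1}1$. The relation $f\prec h$ implies $\|f\|\le\|h\|$, so
$$2\sum_j\lambda_j^{2k}=\int_0^1\|K^{k-1}K(\cdot,w)\|^2\,\mathrm dw\le\|\mathcal L^{k-1}1\|^2.$$
The functions $\sqrt2\cos(x/\ell_j)$ form an orthonormal eigenbasis of $\mathcal L$ with eigenvalues $(-1)^{j-1}\ell_j$. Their squared inner products with $1$ are $2\ell_j^2$. So the right side equals $2\sum_j\ell_j^{2k}$. Letting $k\to\infty$ gives the bound on $\|K\|$.
\end{proof}

\end{document}
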